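\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ps}{\mathbb P_{\!*}}
\newcommand{\Es}{\mathbb E_{*}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\numberwithin{equation}{section}
\title{The invariable generation threshold\\ for Ewens random permutations}
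\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For \(m\) independent Ewens permutations of parameter \(\theta\), the
probability of invariably generating \(S_n\) has a transition at
\(\theta_m=(1-1/m)/\log2\). Its behavior at \(\theta_m\) was known only for
\(m=2\). We prove that for every \(m\ge2\) it is asymptotic to
\(c_m(\log n)^{-1/2}\). The least number of samples that generate with
positive limiting probability is therefore
\(\lfloor(1-\theta\log2)^{-1}\rfloor+1\) for every \(\theta<1/\log2\).
Above \(\theta_m\) the probability decays polynomially, and we find its
order on an interval of parameters. For two uniform permutations the order
is \(n^{-\delta}(\log n)^{-3/2}\), where \(\delta=0.086\ldots\).
The number of samples required has order \(\log\log n/\log\log\log n\) at
\(\theta=1/\log2\), and order \(\log\log n\) for larger \(\theta\).
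\end{abstract}

\section{Introduction}

A list of permutations \emph{invariably generates} \(S_n\) if it generates
\(S_n\) after each member is replaced by an arbitrary conjugate. Call \(k\)
an \emph{invariant size} of a permutation if some union of its cycles has
\(k\) points. A common invariant size with \(0<k<n\) prevents invariable
generation, because suitable conjugates then preserve a single \(k\)-set.
We determine how many random permutations are needed to escape this
obstruction, and estimate the chance of escaping it with fewer.

The Ewens law of parameter \(\theta>0\) gives a permutation with \(c\) cycles
probability proportional to \(\theta^c\). Write \(G_{n,m}(\theta)\) for the
probability that \(m\) independent samples from this law invariably generate
\(S_n\). A \emph{Poisson profile} has \(\operatorname{Pois}(\theta/j)\) copies
of each length \(j\ge1\), independently, and its \emph{sumset} is the set of
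its finite subset sums. Following Burnette \cite{burnette}, we write
\(p_{0,m}(\theta)\) for the probability that \(m\) independent sumsets have no
common positive element, \(s_\theta\) for the least \(m\) with
\(p_{0,m}(\theta)>0\), and \(m_\theta\) for the least \(m\) with
\(\liminf_nG_{n,m}(\theta)>0\). Put
\[
 \lambda_0=\frac1{\log2},\qquad \theta_m=\Bigl(1-\frac1m\Bigr)\lambda_0 .
\]

\subsection*{Main results}

Pemantle, Peres, and Rivin \cite{ppr} and Eberhard, Ford, and Green
\cite{efg-inv} proved that \(m_1=4\). Brito, Fowler, Junge, and Levy
\cite{brito} proposed the value \(\lceil(1-\theta\log2)^{-1}\rceil\) between
the jumps \(\theta_m\), and asked for the value at the jumps
\cite[Question~1]{brito}. Burnette \cite[Theorem~A]{burnette} proved that
\(s_\theta=m_\theta\) for all \(\theta\), and that for \(m\ge2\)
\begin{equation}\label{eq:subcritical}
 \lim_{n\to\infty}G_{n,m}(\theta)=(1-2^{-m})p_{0,m}(\theta)>0
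 \qquad(0<\theta<\theta_m),
\end{equation}
while the limit is zero for \(\theta>\theta_m\). He settled the first jump by
showing that \(G_{n,2}(\theta_2)\asymp(\log n)^{-1/2}\), using an exchange
identity special to two profiles. The jumps with \(m\ge3\) are the first open
question of \cite[Section~6]{burnette}. We settle all of them.

\begin{mainA}[The threshold and the critical probability]
For every \(m\ge2\) there is a constant \(c_m>0\) such that
\[
 G_{n,m}(\theta_m)\sim c_m(\log n)^{-1/2}\qquad(n\to\infty).
\]
For \(\theta\ge\theta_m\), almost surely \(m\) independent sumsets have
infinitely many common elements, and this remains true after all lengths
below any fixed cutoff are removed. Consequently
\[
 s_\theta=m_\theta=\Bigl\lfloor\frac1{1-\theta\log2}\Bigr\rfloor+1
 \qquad(0<\theta<\lambda_0),
\]
and \(G_{n,m}(\theta)\to(1-2^{-m})p_{0,m}(\theta)\) for all \(\theta>0\) and
\(m\ge2\).
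\end{mainA}

The existence of \(c_m\) is new also for \(m=2\). Brito et al.\ define their
threshold by an infimum over all \(n\ge2\). That threshold equals
\(\max\{3,m_\theta\}\) \cite[Section~5.3]{burnette}, so Theorem~A answers their
question under either convention.

To describe the range above a jump, put
\[
 \rho=\theta/\theta_m,\qquad D_m(\theta)=(m-1)\lambda_0(\rho-1-\log\rho).
\]

\begin{mainB}[Decay above the jumps]
Fix \(m\ge2\). For each \(\theta>\theta_m\) there is a \(c>0\) such that
\[
 n^{-D_m(\theta)}(\log n)^{-3/2}\ll G_{n,m}(\theta)\ll n^{-c}
 \qquad(n\to\infty).
\]
There is a \(\theta_m^*>\theta_m\) such that
\begin{equation}\label{eq:order}
 G_{n,m}(\theta)\asymp n^{-D_m(\theta)}(\log n)^{-3/2}
 \qquad(\theta_m<\theta<\theta_m^*).
\end{equation}
For \(m=2\) one may take \(\theta_2^*=\lambda_0\).
\end{mainB}

Some restriction on \(\theta\) is necessary. Proposition~\ref{prop:window}
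shows that, for large \(m\), the order in \eqref{eq:order} is already wrong at
\(\theta=\theta_{m+1}\). Table~\ref{tab:regimes} collects the results for
fixed \(m\).

\begin{table}[htbp]
\centering\small
\caption{The probability \(G_{n,m}(\theta)\) for fixed \(m\ge2\).}
\label{tab:regimes}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Parameter & Stated in \cite{burnette} & Theorems A and B\\
\midrule
\(\theta<\theta_m\) & positive limit & \\
\(\theta=\theta_m\) & \(\asymp(\log n)^{-1/2}\) for \(m=2\), open for \(m\ge3\)
   & \(\sim c_m(\log n)^{-1/2}\)\\
\(\theta_m<\theta<\theta_m^*\) & \(o(1)\) & \(\asymp n^{-D_m(\theta)}(\log n)^{-3/2}\)\\
\(\theta\ge\theta_m^*\) & \(o(1)\) & \(\ll n^{-c}\)\\
\bottomrule
\end{tabular}
\end{table}

Since \(\theta_2<\theta_3<1<\lambda_0\), Theorem~B applies to the uniform law.

\begin{corollary}[Uniform permutations]\label{cor:uniform}
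Let \(\delta=D_2(1)=1-(1+\log\log2)/\log2=0.086071\ldots\) and
\(\delta_3=D_3(1)=0.002217\ldots\). There is a \(c>0\) such that, as
\(n\to\infty\),
\[
 G_{n,2}(1)\asymp n^{-\delta}(\log n)^{-3/2},\qquad
 n^{-\delta_3}(\log n)^{-3/2}\ll G_{n,3}(1)\ll n^{-c}.
\]
\end{corollary}

Eberhard, Ford, and Green \cite{efg-inv} proved \(G_{n,3}(1)\to0\) without
stating a rate. We do not prove that \(\theta_3^*\) can be taken above one,
so the exact exponent for three uniform permutations remains open.

For \(\theta\ge\lambda_0\) no fixed number of samples suffices. Brito et al.\
\cite[Question~3]{brito} predicted that the number needed for
\(\theta>\lambda_0\) has order \(\log n\). It is much smaller.

\begin{mainC}[A growing number of samples]
Fix \(\theta\ge\lambda_0\) and put
\[
 m_*(n)=\begin{cases}
  \log\log n/\log\log\log n,&\theta=\lambda_0,\\
  \log\log n,&\theta>\lambda_0.
 \end{cases}
\]
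There are \(0<c<C\), depending only on \(\theta\), such that as \(n\to\infty\)
we have \(G_{n,m}(\theta)\to0\) if \(m\le c\,m_*(n)\), and
\(G_{n,m}(\theta)\to1\) if \(m\ge C\,m_*(n)\).
\end{mainC}

\subsection*{Outline of the proofs}

Pool the \(m\) profiles and divide the lengths into blocks of ratio two.
Every copy doubles the number of subsets. Every block multiplies by
\(2^{m-1}\) the number of possible vectors of differences between \(m\)
totals. The excess of the number of copies over \(m-1\) per block is a random
walk, centered when \(\theta=\theta_m\). A first moment shows that common sums
are unlikely while this walk stays low. The main step is the converse, that
the probability of passing \(k\) records of the walk without a common sum
decays geometrically in \(k\). The records all rely on the same short copies,
so they are not independent trials. We control the dependence by one weighted
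sum of collision probabilities, taken over all subfamilies of the profiles
(Lemma~\ref{lem:potential}). This leads to a renewal inequality for
\(2\times2\) matrices.

Several ingredients are borrowed. Counting differences and then completing
one by new elements is the method of Maier and Tenenbaum \cite{mt}, in the
form used in \cite{efg-inv,brito}. The change of measure and the barrier for
the walk go back to Ford \cite{ford} and appear for permutations in
\cite{efg-k,gs}. From \cite[Section~4]{burnette} we take the use of the walk
for generation at a jump, the deletion of short lengths in lower bounds, and
the insertion of a Poisson point. For \(m=2\) we also use his exchange
identity. In that case the Poisson form of the upper bound in
\eqref{eq:order} can be read off from his estimates.

Section~\ref{sec:profiles} passes from permutations to profiles.
Section~\ref{sec:sums} estimates the probability of having no common sum.
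Theorems~A and~B are proved in Section~\ref{sec:generation}, and Theorem~C in
Section~\ref{sec:growing}.

\section{Colored profiles and the Ewens sampling formula}\label{sec:profiles}

Until Section~\ref{sec:growing}, implied constants may depend on \(m\) and
\(\theta\), and \(n\) is large. We write \([m]=\{1,\ldots,m\}\),
\(H_j=\sum_{i\le j}1/i\), and \(\E[X;E]=\E[X\mathbf 1_E]\).

\subsection{Blocks and colors}

Place \emph{copies} at the points of a Poisson process of rate \(m\theta\) on
\((0,\infty)\). A copy in \((H_{j-1},H_j]\) has \emph{length} \(j\). Give the
copies independent uniform \emph{colors} in \([m]\). The colors then form \(m\)
independent Poisson profiles. A \emph{total} of a color is an element of its
sumset.

For \(v\ge1\), \emph{block} \(v\) is the interval \(((v-1)\log2,v\log2]\). The
numbers \(Y_v\) of copies in the blocks are independent Poisson variables of
mean \((m-1)\rho\). List the copies of each block in random order. Given
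\(Y=(Y_v)\), all colors and lengths are independent, and the lengths in block
\(v\) have a law \(\nu_v\) that does not depend on \(\theta\). Since
\(\log(j+1)\le H_j\le1+\log j\),
\begin{equation}\label{eq:nu-upper}
 \operatorname{supp}\nu_v\subseteq(2^{v-3},2^v],\qquad \max_j\nu_v(j)\le2^{3-v}.
\end{equation}
Also \(H_j-\log j\to0.577\ldots\), so there is an absolute \(v_1\ge8\) with
\begin{equation}\label{eq:nu-lower}
 \nu_v(j)=\frac1{j\log2}\ge2^{-v}\qquad(v\ge v_1,\ \ 2^v/3\le j\le2^v/2).
\end{equation}
Let \(\cF_v\) be generated by the whole sequence \(Y\) together with the colors
and lengths in the first \(v\) blocks. Let \(\cN_v\) be the event that the
copies in those blocks give no positive total common to all colors. Put
\[
 W_v=\sum_{u=1}^v(Y_u-m+1),\qquad M_v=\max_{0\le u\le v}W_u,\qquad
 \Lambda_v=\sum_{u=1}^v2^{(u-v)/2}Y_u .
\]
For \(u\le v\), \eqref{eq:nu-upper} gives
\begin{equation}\label{eq:total}
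 \text{total length in the first \(u\) blocks}\ \le\ 2^{(u+v)/2}\Lambda_v .
\end{equation}
Write \(\Ps\) and \(\Es\) for probability and expectation at \(\theta=\theta_m\),
where \(W\) is centered. If \(E\) depends only on the first \(\ell\) blocks,
comparison of the Poisson masses gives
\begin{equation}\label{eq:tilt}
 \Pp_\theta(E)=2^{-\ell D_m(\theta)}\,\Es[\rho^{W_\ell};E].
\end{equation}

\subsection{Completion by one cycle}

Given \(n\), put \(\ell=\lceil H_n/\log2\rceil\), so that \(n\le2^\ell\le2en\).
Let \(T_i\) be the total length of color \(i\) in the first \(\ell\) blocks, and
let \(\cT\) be the event that \(T_i<n\) for all \(i\). The following is a form
of the standard size-biased description of the Ewens law; see \cite{abt}.

\begin{lemma}[Completion]\label{lem:completion}
Condition on \(\cT\), and add the length \(n-T_i\) to the lengths of color
\(i\) in the first \(\ell\) blocks. The resulting lists are distributed as the
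cycle types of \(m\) independent Ewens permutations of degree \(n\). Moreover
\(\Pp(T_i<n)\asymp_\theta1\). If \(T\) is the total length of one color in a
finite set of blocks, then \(\Pp(T=t)\le\theta/t\) for \(t\ge1\).
\end{lemma}

\begin{proof}
Put \(h_n=[z^n](1-z)^{-\theta}\asymp_\theta n^{\theta-1}\) and
\(\omega(\mathbf a)=\prod_j(\theta/j)^{a_j}/a_j!\). The Ewens probability of
cycle counts \(\mathbf c\) is \(\omega(\mathbf c)/h_n\). Given these counts,
the point \(1\) lies in a \(j\)-cycle with probability \(jc_j/n\). So the other
cycles have prescribed counts \(\mathbf a\), of total length less than \(n\),
with probability \(\theta\omega(\mathbf a)/(nh_n)\). Color \(i\) has the counts
\(\mathbf a\) in the first \(\ell\) blocks with probability
\(2^{-\theta\ell}\omega(\mathbf a)\). This proves the first assertion and gives
\(\Pp(T_i<n)=2^{-\theta\ell}nh_n/\theta\). For the last assertion, the counts
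making up \(T\) have means \(\mu_j\le\theta/j\), so
\(t\,\Pp(T=t)=\sum_jj\mu_j\Pp(T=t-j)\le\theta\).
\end{proof}

We call the completed lists the \emph{samples}. Let \(\cG\subseteq\cT\) be the
event that they invariably generate \(S_n\). Let \(\cO\) be the event that, for
some color, the number of copies in the first \(\ell\) blocks is congruent to
\(n\) modulo two. On \(\cT\) this says that some sample is odd. A common
positive total is less than \(n\) on \(\cT\), so
\begin{equation}\label{eq:G}
 G_{n,m}(\theta)=\Pp_\theta(\cG)/\Pp_\theta(\cT),\qquad
 \cG\subseteq\cN_\ell\cap\cT\cap\cO .
\end{equation}
An invariant set or its complement avoids the added cycle. Hence, if \(k\) is
an invariant size of sample \(i\), then \(k\) or \(n-k\) is a total of color
\(i\) in the first \(\ell\) blocks. If \(T_i<n/2\) and \(k\le n/2\), then \(k\)
itself is such a total.

\subsection{Transitive subgroups}

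Call a cycle \emph{isolated} if its length is a prime \(p\le n-3\) dividing no
other cycle length of the permutation.

\begin{lemma}[Isolated cycles]\label{lem:group}
Suppose that \(\pi_1,\ldots,\pi_m\in S_n\) have no common invariant size in
\([1,n-1]\), that each has an isolated cycle, and that one is odd. Then they
invariably generate \(S_n\).
\end{lemma}

\begin{proof}
The hypotheses are preserved by conjugation, and the group generated is
transitive. Some power \(g\) of \(\pi_i\) is its isolated \(p\)-cycle. Suppose
the group preserves a partition into parts of equal size \(k\), with
\(1<k<n\). If \(g\) moved a part, it would move \(p\) parts and hence at least
\(2p\) points. So \(g\) fixes every part, and its support lies in one of them.
That part is then fixed by \(\pi_i\). Thus \(k\) is an invariant size of every
\(\pi_i\), a contradiction. The group is therefore primitive. By Jordan's
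theorem \cite[Theorem~3.3E]{dm}, a primitive group containing a \(p\)-cycle
with \(p\le n-3\) prime contains \(A_n\). The odd permutation gives \(S_n\).
\end{proof}

Let \(\cP\) be the event that each color \(i\) has a copy in the first \(\ell\)
blocks whose length is a prime \(p\le2^{\ell/2}\), where \(p\) divides neither
\(n-T_i\) nor the length of another copy of color \(i\) in these blocks. On
\(\cT\cap\cP\) every sample has an isolated cycle.

\begin{lemma}[Prime lengths]\label{lem:primes}
There are a \(c>0\) and an event \(\cY\), determined by \(Y_1,\ldots,Y_\ell\),
such that \(\Pp(\cY^c)\ll e^{-\sqrt\ell}\) and \(\Pp(\cP^c\mid Y)\ll\ell^{-c}\)
on \(\cY\).
\end{lemma}

\begin{proof}
Put \(\mu=\E Y_1\), and let \(\cY\) be the event that
\[
 \sum_{\sqrt\ell\le v\le\ell/2}\frac{Y_v}v\ge\frac\mu8\log\ell,\qquad
 \sum_{\ell/2<v\le\ell}Y_v\ge\frac{\mu\ell}4,\qquad
 \sum_{v\le\ell}Y_v\le\ell^2 .
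\]
The last two conditions fail with probability \(e^{-\Omega(\ell)}\). If \(Z\) is
the first sum, then \(1-e^{-x}\ge x/2\) on \([0,1]\) gives
\(\E e^{-\sqrt\ell Z}\le\exp(-\frac\mu4\sqrt\ell\log\ell+O(\sqrt\ell))\).
Markov's inequality now gives the bound on \(\Pp(\cY^c)\).

Condition on \(Y\in\cY\) and fix \(i\). By \eqref{eq:nu-lower} and the prime
number theorem, a copy in block \(v\ge\sqrt\ell\) has color \(i\) and prime
length with probability \(\gg1/v\). So the blocks in \([\sqrt\ell,\ell/2]\)
contain such a copy with probability \(1-O(\ell^{-c})\). With probability
\(1-e^{-\Omega(\ell)}\), color \(i\) also occurs in a block \(u\in(\ell/2,\ell]\).

Now fix a copy from the blocks in \([\sqrt\ell,\ell/2]\) and its length
\(p>2^{\sqrt\ell-3}\). By \eqref{eq:nu-upper}, any other given copy has length
divisible by \(p\) with probability at most \(8/p\). Revealing the copy in block
\(u\) last shows that \(p\mid n-T_i\) with probability at most
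\(2^{3-u}(2^u/p+1)\le16/p\). The sum of these probabilities over all copies and
pairs is \(O(\ell^42^{-\sqrt\ell})\).
\end{proof}

\section{Common sums}\label{sec:sums}

\subsection{Walk estimates}

For a nondegenerate centered integer walk of finite variance, and integers
\(a,b,t\ge0\), we have
\begin{align}
 \Ps(M_t\le a)&\ll(a+1)(t+1)^{-1/2},\label{eq:survival}\\
 \Ps(M_t\le a,\ W_t=a-b)&\ll(a+1)(b+1)(t+1)^{-3/2},\label{eq:bridge}\\
 \lim_{t\to\infty}\sqrt t\,\Ps(M_t\le a)&=V(a)\in(0,\infty).\label{eq:kozlov}
\end{align}
See Kozlov \cite{kozlov} and A\"id\'ekon and Shi \cite[Section~2.2]{as}. Every
sequence of increments with sum zero has a rotation whose partial sums are
nonpositive. With Stirling's formula this gives, for our walk and \(t\ge1\),
\begin{equation}\label{eq:bridge-lower}
 \Ps(M_t\le0,\ W_t=0)\ge\Ps(W_t=0)/t\gg t^{-3/2}.
\end{equation}

\begin{lemma}[Weighted survival]\label{lem:walk}
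Fix integers \(a,k\ge0\) and reals \(\xi>1\), \(\zeta\ge1\). Put \(\beta=1/2\) if
\(\zeta=1\) and \(\beta=3/2\) otherwise. Uniformly for \(0\le v\le t\),
\[
 \Es\bigl[(1+\Lambda_v)^k\xi^{W_v}\zeta^{W_t};M_t\le a\bigr]
 \ll(v+1)^{-3/2}(t-v+1)^{-\beta}.
\]
\end{lemma}

\begin{proof}
For \(k=0\), split according to \(W_v=a-b\). Apply \eqref{eq:bridge} to the
first \(v\) steps. To the remaining steps apply \eqref{eq:survival} if
\(\zeta=1\), and otherwise \eqref{eq:bridge} summed against \(\zeta^{W_t}\). The
sum over \(b\) converges because \(\sum_b(b+1)^2\xi^{-b}<\infty\).

For \(k\ge1\), Jensen's inequality gives
\((1+\Lambda_v)^k\ll1+\sum_{u\le v}2^{(u-v)/2}Y_u^k\). Put
\(f(Y)=\xi^{W_v}\zeta^{W_t}\mathbf 1_{\{M_t\le a\}}\), and let \(e_u\) be the
\(u\)-th unit vector. The Poisson masses satisfy
\[
 \Es[Y_u(Y_u-1)\cdots(Y_u-j+1)f(Y)]=(m-1)^j\,\Es f(Y+je_u),
\]
and \(f(Y+e_u)\le\xi\zeta f(Y)\). Hence \(\Es[Y_u^kf(Y)]\ll\Es f(Y)\) uniformly
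in \(u\).
\end{proof}

\subsection{Collisions and differences}

Choose two subsets of the copies in the first \(v\) blocks, independently and
uniformly. Let \(d_i\) be the total length of color \(i\) in the first subset
minus that in the second. For nonempty \(I\subseteq[m]\), let \(q_I(v)\) be
\(2^{v(|I|-1)}\) times the probability, over the choice of subsets, that
\(d_i\) has the same value for all \(i\in I\). Put \(q_\emptyset=1\). Thus
\(q_I(v)=1\) if \(|I|\le1\) or \(v=0\).

\begin{lemma}[Completing a difference vector]\label{lem:head}
Let \(w>v\) and \(w\ge v_1\). Fix the copies in the first \(v\) blocks, and
suppose that each color has total length at most \(2^w/24\) there. Add one copy
of each color, with independent lengths of law \(\nu_w\). Then the colors have
a common positive total with probability at least
\(2^{-(w-v)(m-1)}/(13\,q_{[m]}(v))\).
\end{lemma}

\begin{proof}
Let \(t_1,\ldots,t_m\) be the totals in a uniform subset of the old copies. The
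vector \((t_i-t_m)_{i<m}\) has collision probability \(2^{-v(m-1)}q_{[m]}(v)\).
By Cauchy--Schwarz it takes at least \(2^{v(m-1)}/q_{[m]}(v)\) values. For each
value, and each of the at least \(2^w/13\) integers
\(a_m\in[\frac9{24}2^w,\frac{11}{24}2^w]\), put \(a_i=a_m-(t_i-t_m)\). The tuples
\((a_1,\ldots,a_m)\) are distinct, and each has probability at least \(2^{-wm}\)
by \eqref{eq:nu-lower}. Each gives the common total \(a_i+t_i=a_m+t_m>0\).
\end{proof}

\begin{lemma}[Expected collisions]\label{lem:collisions}
Let \(0\le v_0<v\), and let \(y_i(j)\) count the copies of color \(i\) in blocks
\(v-j+1,\ldots,v\). Conditional on \(\cF_{v_0}\) and on all colors,
\[
 \E\,q_I(v)\le\sum_{(j_i)_{i\in I}}8^{|I\setminus J|}\,2^{-\max_ij_i}\,q_J(v_0)
      \prod_{i\in I}2^{\,j_i-y_i(j_i)},
\]
where \(0\le j_i\le v-v_0\) and \(J=\{i\in I:j_i=v-v_0\}\).
\end{lemma}

\begin{proof}
Let \(j_i\) be the largest \(j\le v-v_0\) such that the two subsets agree on the
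copies of color \(i\) in the last \(j\) blocks. A given tuple \((j_i)\) has
probability at most \(\prod_i2^{-y_i(j_i)}\). If \(i\notin J\), the subsets
differ on a copy of color \(i\) in block \(v-j_i\). Its length has coefficient
\(\pm1\) in \(d_i\). Given all other lengths, \(d_i\) therefore takes a
prescribed value with probability at most \(2^{3-v+j_i}\).

If \(J\ne\emptyset\), the colors in \(J\) must already collide in the first
\(v_0\) blocks. The collision probability is then at most
\(q_J(v_0)2^{-v_0(|J|-1)}\prod_{i\in I\setminus J}2^{3-v+j_i}\). If
\(J=\emptyset\), it is at most the product of \(2^{3-v+j_i}\) over all \(i\in I\)
except one with the largest \(j_i\). Multiply by \(2^{v(|I|-1)}\) and sum.
\end{proof}

At \(\theta_m\), a subfamily of \(k<m\) colors receives on average
\(k(m-1)/m>k-1\) copies per block, so it has a surplus. The next lemma uses
these surpluses to absorb all proper subfamilies into one inequality.

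\begin{lemma}[A weighted sum of collisions]\label{lem:potential}
There are \(C_0>0\), \(0<\eta\le1/2\), and positive \(\alpha_k,\eta_k\) for
\(2\le k\le m\), with \(\alpha_m=1\) and \(\eta_m=\eta\), such that
\[
 \Psi_v=\sum_{|I|\ge2}\alpha_{|I|}\,q_I(v)^{\eta_{|I|}}
 \quad\text{satisfies}\quad
 \E[\Psi_{v+1}\mid\cF_v]\le2^{-\eta(W_{v+1}-W_v)}\Psi_v+C_0 .
\]
These constants depend only on \(m\).
\end{lemma}

\begin{proof}
Let \(y_J\) count the copies in block \(v+1\) with colors in \(J\). For
\(|I|=k\), Lemma~\ref{lem:collisions} gives, conditional on \(\cF_v\) and the
colors,
\begin{equation}\label{eq:one-step}
 \E\,q_I(v+1)\le2^{k-1-y_I}q_I(v)
   +C\sum_{J\subsetneq I,\ |J|\ge2}2^{-y_J}q_J(v)+C .
\end{equation}
Put \(\beta_m=1\), and for \(2\le k<m\) choose
\((k-1)/(m-1)<\beta_k<k/m\). These numbers increase with \(k\). Put
\(\eta_k=\eta/\beta_k\), with \(\eta\) so small that every \(\eta_k\le1/2\) and
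\[
 1-\tfrac km(1-2^{-\eta_k})\le2^{-\eta}\qquad(2\le k\le m).
\]
For \(k=m\) this is an equality. For \(k<m\) it holds for small \(\eta\) because
\(k/(m\beta_k)>1\). Given \(\cF_v\), the count \(y_J\) is binomial with
parameters \(Y_{v+1}\) and \(|J|/m\). Therefore
\(\E[2^{-\eta_{|J|}y_J}\mid\cF_v]\le2^{-\eta Y_{v+1}}\).

Raise \eqref{eq:one-step} to the power \(\eta_k\), using Jensen's inequality and
subadditivity. In the terms with \(J\subsetneq I\), use
\(x^{\eta_k}\le1+x^{\eta_{|J|}}\). Averaging over the colors gives
\[
 \E[q_I(v+1)^{\eta_k}\mid\cF_v]\le2^{-\eta Y_{v+1}}
 \Bigl(2^{\eta_k(k-1)}q_I(v)^{\eta_k}
   +C'\!\!\sum_{J\subsetneq I,\ |J|\ge2}\!\!q_J(v)^{\eta_{|J|}}\Bigr)+C'.
\]
We have \(\eta_k(k-1)<\eta(m-1)\) for \(k<m\), with equality at \(k=m\). So we may
choose \(\alpha_{m-1},\ldots,\alpha_2\) in turn to satisfy
\[
 \alpha_k2^{\eta_k(k-1)}+C'2^m\max_{k'>k}\alpha_{k'}\le\alpha_k2^{\eta(m-1)}.
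\]
Summing over \(I\) with these weights proves the lemma.
\end{proof}

\subsection{Records of the walk}

\begin{proposition}[Upper bounds]\label{prop:upper}
There is a \(\rho^*>1\), depending only on \(m\), such that for each fixed
\(1<\rho<\rho^*\) and all \(\ell\ge1\),
\[
 \Es[\rho^{M_\ell};\cN_\ell]\ll\ell^{-1/2},\qquad
 \Es[\rho^{W_\ell};\cN_\ell]\ll\ell^{-3/2}.
\]
For \(m=2\) one may take \(\rho^*=2\).
\end{proposition}

\begin{proof}
Let \(0=\tau_0<\tau_1<\cdots\) be the times of the strict record highs of \(W\).
Under \(\Ps\) they are finite, and the excursions between them are independent
and identically distributed. Put
\[
 \Xi_k=\sum_{\tau_{k-1}<u\le\tau_k}
   \bigl(2^{(u-\tau_k)/2}Y_u+C_02^{-\eta(W_{\tau_k}-W_u)}\bigr),
\]
which is a function of the \(k\)-th excursion.

\emph{One excursion.}
We claim that for every fixed \(\rho\ge1\),
\begin{equation}\label{eq:excursion}
 \Es[\rho^{W_t}(1+\Xi_1);\tau_1=t]\ll t^{-3/2}.
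\end{equation}
On \(\{\tau_1=t\}\) we have \(M_{t-1}\le0\) and
\(1\le W_t\le W_{t-1}+Y_t\le Y_t\). Hence
\[
 \rho^{W_t}(1+\Xi_1)\ll(2\rho)^{Y_t}(1+Y_t)\cdot
   2^{W_{t-1}}\Bigl(1+\Lambda_{t-1}+\sum_{u<t}2^{\eta W_u}\Bigr).
\]
The factor involving \(Y_t\) has finite mean and is independent of the earlier
steps. By Lemma~\ref{lem:walk}, the rest has expectation
\(\ll t^{-3/2}+\sum_{u<t}(u+1)^{-3/2}(t-u)^{-3/2}\) on \(\{M_{t-1}\le0\}\).
This proves \eqref{eq:excursion}. In particular \(\Es\Xi_1<\infty\).

\emph{A matrix inequality.}
Put \(X_v=\Psi_v+\Lambda_v\) and \(\gamma=2^{-\eta}\ge2^{-1/2}\). Given \(Y\), the
times \(\tau_k\) are fixed. Iterating Lemma~\ref{lem:potential} through one
excursion, in which \(W\) gains at least one, gives
\begin{equation}\label{eq:contract}
 \E[X_{\tau_k}\mid\cF_{\tau_{k-1}}]\le\gamma X_{\tau_{k-1}}+\Xi_k .
\end{equation}
Fix \(K>\max\{1,2\Es\Xi_1/(1-\gamma)\}\) and an integer \(r\ge v_1\) with
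\(2^r\ge24K\). Let \(\chi_k\) be the indicator of \(\tau_k-\tau_{k-1}=r\). Note
that \(\Es\chi_1>0\). Block \(\tau_k\) contains at least \(m\) copies, since the
walk rises there. Its first \(m\) copies have colors \(1,\ldots,m\) with
probability \(m^{-m}\). If \(X_v\le K\), then \(q_{[m]}(v)\le K^{1/\eta}\), and the
total length in the first \(v\) blocks is at most \(K2^v\). By
Lemma~\ref{lem:head} there is therefore a \(c\in(0,1)\) with
\begin{equation}\label{eq:chance}
 \Pp(\cN_{\tau_k}\mid\cF_{\tau_{k-1}})
 \le1-c\chi_k\mathbf 1_{\{X_{\tau_{k-1}}\le K\}}
 \le1-c\chi_k+c\chi_kX_{\tau_{k-1}}/K .
\end{equation}
Put \(f_k=\Pp(\cN_{\tau_k}\mid Y)\) and \(g_k=\E[X_{\tau_k};\cN_{\tau_k}\mid Y]\).
The events \(\cN_v\) decrease, so \eqref{eq:contract} and \eqref{eq:chance}
give, entry by entry,
\[
 \begin{pmatrix}f_k\\g_k\end{pmatrix}
 \le\mathbf A_k\begin{pmatrix}f_{k-1}\\g_{k-1}\end{pmatrix},\qquad
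 \mathbf A_k=\begin{pmatrix}1-c\chi_k&c\chi_k/K\\ \Xi_k&\gamma\end{pmatrix}.
\]
The matrix \(\mathbf A_k\) is nonnegative and depends only on the \(k\)-th
excursion. By the choice of \(K\), multiplication by \(\Es\mathbf A_1\) strictly
decreases both entries of the column \((1,K/2)^{\mathsf T}\). Its spectral
radius is thus less than one. By \eqref{eq:excursion} and continuity, the same
holds for \(\mathbf B=\Es[\rho^{W_{\tau_1}}\mathbf A_1]\) when
\(1<\rho<\rho^*\), for some \(\rho^*>1\). So the entries of \(\mathbf B^j\) are
\(O(\omega^j)\) for some \(\omega<1\).

\emph{Renewal.}
Put \(\mathbf B_t=\Es[\rho^{W_t}\mathbf A_1;\tau_1=t]\). Its entries are
\(O(t^{-3/2})\), and \(\sum_t\mathbf B_t=\mathbf B\). For \(k\ge1\),
\[
 \Es[\rho^{W_t}f_k;\tau_k=t]\le\sum_{t_1+\cdots+t_k=t}
  (1,0)\,\mathbf B_{t_k}\cdots\mathbf B_{t_1}(1,\Psi_0)^{\mathsf T}.
\]
In each term some \(t_j\ge t/k\). Bound the entries of that factor by
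\(O((t/k)^{-3/2})\), and sum freely over the other indices, which determine
\(t_j\). The result is \(O(k^{5/2}\omega^kt^{-3/2})\). Hence
\begin{equation}\label{eq:renewal}
 a(t):=\sum_{k\ge0}\Es[\rho^{W_t}f_k;\tau_k=t]\ll(t+1)^{-3/2}.
\end{equation}
Now split at the last record time \(t=\tau_k\le\ell\), and use
\(\cN_\ell\subseteq\cN_t\). Since \(f_k\) depends only on the first \(k\)
excursions,
\begin{align*}
 \Es[\rho^{M_\ell};\cN_\ell]&\le\sum_{t\le\ell}a(t)\,\Ps(M_{\ell-t}\le0),\\
 \Es[\rho^{W_\ell};\cN_\ell]&\le\sum_{t\le\ell}a(t)\,\Es[\rho^{W_{\ell-t}};M_{\ell-t}\le0].
\end{align*}
The last factors are \(O((\ell-t+1)^{-1/2})\) and \(O((\ell-t+1)^{-3/2})\) by
\eqref{eq:survival} and \eqref{eq:bridge}. Both estimates follow.

\emph{Two colors.}
Here we use the exchange argument of \cite[Lemma~3.1]{burnette}. Given the
lengths in the first \(v\) blocks, the copies of color one form a uniform
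subset of the \(W_v+v\) copies. If another subset has the same total length,
the two set differences give a common positive total. At most
\(2^v\Lambda_v+1\) subsets are determined by their total length, so
\(f_k\le2^{-W_{\tau_k}}(1+\Lambda_{\tau_k})\). The columns
\(2^{-W_{\tau_k}}(1,\Lambda_{\tau_k})^{\mathsf T}\) satisfy a matrix inequality
as above, with
\[
 \mathbf A_k=2^{-(W_{\tau_k}-W_{\tau_{k-1}})}
   \begin{pmatrix}1&0\\ \Xi_k&\gamma\end{pmatrix}.
\]
The corresponding \(\mathbf B\) is triangular, with spectral radius
\(\Es(\rho/2)^{W_{\tau_1}}\). This is less than one for \(\rho<2\), and
\eqref{eq:renewal} follows as before.
\end{proof}

\subsection{The critical Poisson probability}

\begin{lemma}[First moment]\label{lem:first}
Fix \(v\ge1\), \(x>0\), integers \(b_i\), and signs \(\epsilon_i\), for
\(i\in[m]\). Given \(Y\), the probability that the colors have totals
\(t_i\ge x\) in the first \(v\) blocks, with \(b_i+\epsilon_it_i\) independent of
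\(i\), is \(O\bigl((2^v\Lambda_v/x)^{2m-2}2^{W_v}\bigr)\). In particular,
\begin{equation}\label{eq:new-sum}
 \Pp(\cN_{v-1}\setminus\cN_v\mid Y)\ll\Lambda_v^{2m-2}2^{W_v}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the colors and fix one of the \(2^{W_v+(m-1)v}\) subsets of the
copies. Let \(u_i\) be the last block in which it uses color \(i\). By
\eqref{eq:total}, \(t_i\ge x\) requires \(2^{(u_i+v)/2}\Lambda_v\ge x\). For each
\(i<m\), reveal last the length of one selected copy of color \(i\) in block
\(u_i\). It must take a prescribed value, which has probability at most
\(2^{3-u_i}\le8(2^v\Lambda_v/x)^22^{-v}\). Multiply over \(i<m\) and sum over the
subsets. For \eqref{eq:new-sum}, a new common total uses a copy from block
\(v\), so we may take \(x=2^{v-3}\).
\end{proof}

Proposition~\ref{prop:upper} gives a fixed \(\rho_1>1\) such that, uniformly in
\(a\ge0\) and \(\ell\ge1\),
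\begin{equation}\label{eq:high}
 \Ps(\cN_\ell,\ M_\ell>a)\ll\rho_1^{-a}\ell^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:limit}
As \(\ell\to\infty\), \(\sqrt\ell\,\Ps(\cN_\ell)\) tends to a finite positive limit.
\end{proposition}

\begin{proof}
Fix integers \(a\) and \(t\). By the Markov property and \eqref{eq:kozlov},
\[
 \sqrt\ell\,\Ps(\cN_t,\ M_\ell\le a)\longrightarrow
 \Es[V(a-W_t);\cN_t,\ M_t\le a],
\]
since only finitely many values of \(W_t\) contribute. By \eqref{eq:new-sum} and
Lemma~\ref{lem:walk},
\[
 \Ps(\cN_t\setminus\cN_\ell,\ M_\ell\le a)
 \ll_a\sum_{t<v\le\ell}v^{-3/2}(\ell-v+1)^{-1/2}\ll t^{-1/2}\ell^{-1/2}.
\]
With \eqref{eq:high}, this shows that \(\sqrt\ell\,\Ps(\cN_\ell)\) is bounded, and
that its upper and lower limits differ by \(O(\rho_1^{-a})+O_a(t^{-1/2})\). Let
\(t\to\infty\) and then \(a\to\infty\).

For positivity, condition on the first \(b\) blocks being empty, and put
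\(t=\ell-b\). Define \(W',M',\Lambda'\) from \(Y_{b+1},Y_{b+2},\ldots\) as
\(W,M,\Lambda\) were defined from \(Y\). Then \(W_{b+v}\le W'_v-b\) and
\(\Lambda_{b+v}=\Lambda'_v\). The event \(M'_t\le0\) has probability
\(\gg t^{-1/2}\). By \eqref{eq:new-sum} and Lemma~\ref{lem:walk}, its
intersection with \(\cN_\ell^c\) has probability \(O(2^{-b}t^{-1/2})\), uniformly
in \(b\). A large fixed \(b\) gives \(\Ps(\cN_\ell)\gg\ell^{-1/2}\).
\end{proof}

\section{Invariable generation at and above the jumps}\label{sec:generation}

We return to \(\ell=\lceil H_n/\log2\rceil\).

\begin{proof}[Proof of Theorem~A]
We show that
\begin{equation}\label{eq:transfer}
 G_{n,m}(\theta_m)=(1-2^{-m})\Ps(\cN_\ell)+o(\ell^{-1/2}).
\end{equation}
With Proposition~\ref{prop:limit}, this gives the asymptotic formula.

\emph{Signs.}
Put \(\ell_1=\ell-2\lceil\sqrt\ell\rceil\) and \(\ell_2=\ell-\lceil\sqrt\ell\rceil\).
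Let \(T_i'\) be the total length of color \(i\) in the blocks in
\((\ell_2,\ell]\), and let \(\cT'\supseteq\cT\) be the event that every
\(T_i'<n\). On \(\cT'\setminus\cT\), either the first \(\ell_2\) blocks have total
length greater than \(n/\ell\), or some \(T_i'\) lies in \([n-n/\ell,n)\). Markov's
inequality and Lemma~\ref{lem:completion} give
\(\Ps(\cT'\setminus\cT)\ll1/\ell\). Proposition~\ref{prop:limit} gives
\(\Ps(\cN_{\ell_1}\setminus\cN_\ell)=o(\ell^{-1/2})\).

The events \(\cN_{\ell_1}\) and \(\cT'\) are independent of each other and of the
blocks in \((\ell_1,\ell_2]\). The numbers of copies of the \(m\) colors in those
blocks are independent Poisson variables whose means tend to infinity. Their
parities are thus asymptotically uniform, and
\begin{equation}\label{eq:signs}
 \Ps(\cN_\ell\cap\cT\cap\cO)=(1-2^{-m})\Ps(\cT)\Ps(\cN_\ell)+o(\ell^{-1/2}).
\end{equation}

\emph{The remaining obstructions.}
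By Lemma~\ref{lem:group}, if \(\cG\) fails on \(\cN_\ell\cap\cT\cap\cO\), then
either \(\cP\) fails or the samples have a common invariant size
\(k\in[1,n-1]\). Fix \(a\). By Lemma~\ref{lem:primes} and \eqref{eq:survival},
\(\Ps(\cP^c,\ M_\ell\le a)=o(\ell^{-1/2})\).

In the second case each color has \(k\) or \(n-k\) as a total, and on
\(\cN_\ell\) both alternatives must occur. By Lemma~\ref{lem:completion} we may
assume that every \(T_i\le n-n/\ell\), at a cost of \(O(1/\ell)\). Then both \(k\)
and \(n-k\) are at least \(n/\ell\). Apply Lemma~\ref{lem:first} with \(v=\ell\),
\(x=n/\ell\), and each choice of \((b_i,\epsilon_i)\in\{(0,1),(n,-1)\}\). The
conditional probability of such a \(k\), given \(Y\), is
\[
 \ll\min\bigl\{1,(\ell\Lambda_\ell)^{2m-2}2^{W_\ell}\bigr\}
 \le(\ell\Lambda_\ell)^{1/2}2^{W_\ell/(4m-4)} .
\]
By Lemma~\ref{lem:walk}, this has expectation \(O_a(1/\ell)\) on
\(\{M_\ell\le a\}\). Adding \eqref{eq:high} and letting \(a\to\infty\), we obtain
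\(\Ps((\cN_\ell\cap\cT\cap\cO)\setminus\cG)=o(\ell^{-1/2})\). Now \eqref{eq:G} and
\eqref{eq:signs} give \eqref{eq:transfer}.

\emph{The threshold.}
We have \(p_{0,m}(\theta_m)=\lim_\ell\Ps(\cN_\ell)=0\). As observed in
\cite[Section~6]{burnette}, this implies the assertion about cutoffs. Indeed,
the event that no copy has length at most \(N\) has positive probability and is
independent of the longer copies. So the longer copies almost surely give a
common positive total, which exceeds \(N\). This holds for all \(N\) at once.
Increasing \(\theta\) adds copies, so it holds for every \(\theta\ge\theta_m\).
For these \(\theta\) we therefore have \(p_{0,m}(\theta)=0\), and
\(G_{n,m}(\theta)\to0\) by \eqref{eq:G}. For \(\theta<\theta_m\) we have
\eqref{eq:subcritical}. Finally, one sample never suffices, and for
\(\theta<\lambda_0\) the inequality \(\theta<\theta_m\) is equivalent to
\(m>(1-\theta\log2)^{-1}\).
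\end{proof}

\begin{proof}[Proof of Theorem~B]
\emph{Upper bounds.}
Put \(\theta_m^*=\rho^*\theta_m\). For \(\theta_m<\theta<\theta_m^*\),
equations \eqref{eq:G} and \eqref{eq:tilt} and Proposition~\ref{prop:upper} give
\[
 G_{n,m}(\theta)\ll\Pp_\theta(\cN_\ell)\ll2^{-\ell D_m(\theta)}\ell^{-3/2}.
\]
Since \(\Pp_\theta(\cN_\ell)\) is nonincreasing in \(\theta\), the bound \(n^{-c}\)
follows for every \(\theta>\theta_m\). For \(m=2\) we have \(2\theta_2=\lambda_0\).

\emph{Lower bound.}
Let \(\cE\) be the event that the first \(b\) and the last \(b\) of the \(\ell\)
blocks are empty, and put \(t=\ell-2b\). Define \(W',M',\Lambda'\) from
\(Y_{b+1},\ldots,Y_{b+t}\), and let \(\cB=\{M'_t\le0,\ W'_t=0\}\). We work under
\(\Ps(\,\cdot\mid\cE)\).

By \eqref{eq:bridge-lower}, \(\cB\) has probability \(\gg t^{-3/2}\). Given the
counts on \(\cB\), the color of any one copy can change the parity of color one.
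So \(\cO\) has conditional probability at least \(1/m\). By \eqref{eq:new-sum} and
Lemma~\ref{lem:walk},
\[
 \Ps(\cB\setminus\cN_\ell\mid\cE)
 \ll2^{-b}\sum_{v=1}^t\Es\bigl[\Lambda_v^{2m-2}2^{W_v}2^{W_t};M_t\le0\bigr]
 \ll2^{-b}t^{-3/2}.
\]
By \eqref{eq:total}, each \(T_i\) is at most \(2^{\ell-b}\Lambda'_t\le2en2^{-b}\Lambda'_t\).
Hence
\[
 \Ps(\cB,\ \max_iT_i\ge n/2\mid\cE)
 \ll2^{-b}\,\Es[\Lambda_t2^{W_t};M_t\le0]\ll2^{-b}t^{-3/2}.
\]
These constants are independent of \(b\), which we now fix sufficiently large.
Lemma~\ref{lem:primes}, applied at \(\theta_m\), gives
\(\Ps(\cB\setminus\cP\mid\cE)=o(t^{-3/2})\).

If \(\cN_\ell\) holds and every \(T_i<n/2\), the samples have no common invariant
size in \([1,n/2]\), and hence none in \([1,n-1]\). Lemma~\ref{lem:group} now gives
\(\Ps(\cG\cap\cE\cap\cB)\gg\ell^{-3/2}\). On \(\cE\cap\cB\) we have
\(W_\ell=-2b(m-1)\). Thus \eqref{eq:tilt} gives
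\(\Pp_\theta(\cG)\gg2^{-\ell D_m(\theta)}\ell^{-3/2}\), and \eqref{eq:G} completes
the proof.
\end{proof}

\section{A growing number of samples}\label{sec:growing}

A single sample can exclude a whole dyadic range of sizes. This limits the
range of \eqref{eq:order} and gives the upper bounds in Theorem~C.

\subsection{Gaps in one sumset}

\begin{lemma}[A dyadic gap]\label{lem:gap}
For each \(\theta'>0\) there is a \(c_1>0\) with the following property. If
\(\theta\le\theta'\) and \(1\le x\le n\), then with probability at least \(c_1\)
we have \(T_1<n/2\), and color one has no total in \([x,2x]\) in the first
\(\ell\) blocks.
\end{lemma}

\begin{proof}
Put \(\epsilon=1/(6+6\theta')\). Among the copies of color one in the first
\(\ell\) blocks, forbid the lengths in \((\epsilon x,2x]\) and those above
\(\epsilon n\). The mean number of forbidden copies is \(O_{\theta'}(1)\), so they
are absent with probability \(\gg_{\theta'}1\). Given their absence, the copies
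of length at most \(\epsilon x\) have mean total length at most \(x/6\), and
\(T_1\) has mean at most \(n/6\). Markov's inequality gives both conclusions with
conditional probability at least \(1/2\).
\end{proof}

The number of cycles of an Ewens permutation is a sum of independent Bernoulli
variables, one of which has mean \(\theta/(1+\theta)\) when \(n\ge2\) \cite{abt}.
So each sign has probability \(\gg_\theta1\).

\begin{proposition}[The range of \eqref{eq:order}]\label{prop:window}
There are absolute constants \(c,C>0\) such that for fixed \(m\ge2\) and
\(\theta\le\lambda_0\),
\[
 G_{n,m}(\theta)\gg_{m,\theta}n^{-Ce^{-cm}}/\log n .
\]
Hence the order in \eqref{eq:order} can hold at \(\theta\in(\theta_m,\lambda_0]\)
only if \(\theta-\theta_m=O(e^{-cm/2})\), with an absolute constant.
\end{proposition}

\begin{proof}
Take \(c_1\) from Lemma~\ref{lem:gap} with \(\theta'=\lambda_0\). For
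\(0\le v\le\log_2n\), one of the first \(m-1\) colors has no total in
\([2^v,2^{v+1}]\) with probability at least \(1-(1-c_1)^{m-1}\). These events and
the events \(T_i<n/2\) are decreasing in the independent counts of each length
and color. They are therefore positively correlated, by Harris's inequality
\cite{harris}. So the first \(m-1\) samples have no common invariant size in
\([1,n-1]\) with probability \(\gg n^{-Ce^{-cm}}\).

For a prime \(p\in(n/2,3n/4]\), the last sample has a \(p\)-cycle with
probability \(\theta h_{n-p}/(ph_n)\asymp1/n\). Given this cycle, the rest is an
Ewens permutation of degree \(n-p\). With probability \(\gg1/\log n\), the last
sample is therefore odd and has such a cycle. This cycle is isolated and too
long to lie in one part of an equal partition. By the proof of
Lemma~\ref{lem:group}, every transitive group containing a conjugate of this
sample is \(S_n\). This proves the bound. For the last assertion,
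\(D_m(\theta)\gg(\theta-\theta_m)^2\) when \(\theta_m<\theta\le\lambda_0\).
\end{proof}

\subsection{Proof of Theorem C}

Implied constants now depend only on \(\theta\). Since \(G_{n,m}\) is
nondecreasing in \(m\), we may assume \(m\asymp m_*(n)\). In particular
\(m\to\infty\) and \(m\ll\log\ell\). Let \(y_{i,u}\) count the copies of color
\(i\) in block \(u\). These counts are independent Poisson variables of mean
\(\theta\log2\ge1\). For a given \(v\), put
\[
 R_{i,j}=\sum_{u=v-j+1}^v(y_{i,u}-1).
\]

\begin{proof}[Generation when \(m\ge Cm_*(n)\)]
By Lemmas~\ref{lem:completion} and~\ref{lem:primes}, applied with two colors, a
given sample has an isolated cycle with probability \(1-O(\ell^{-c})\). With
probability tending to one, all \(m\) samples have such cycles and one is odd.
By Lemma~\ref{lem:group} it remains to exclude common invariant sizes in
\([1,n/2]\). By Lemma~\ref{lem:gap}, such a size lies in a given interval
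\([x,2x]\) with probability at most \((1-c_1)^m\). A union bound over \(O(\ell)\)
intervals settles the case \(\theta>\lambda_0\).

Let \(\theta=\lambda_0\). The same bound excludes the sizes up to \(4^m\), since
\(m(1-c_1)^m\to0\). For \(x\ge4^m\), we claim that a given color \(i\) has a total
in \([x,(1+2^{1-m})x]\) with probability \(O(m^{-1/3})\).

Choose \(v\) with \(8x<2^v\le16x\). Copies beyond block \(v\) are too long to be
used. Outside an event of probability \(O(1/m)\), we have \(y_{i,u}\le m\) for
\(v-m<u\le v\), and \(\sum_{u\le v-m}2^uy_{i,u}\le m2^{v-m}\). Then color \(i\) has
total length at most \(3m2^u\) in the first \(u\) blocks, for \(v-m\le u\le v\).
By \eqref{eq:survival} for the centered walk \(-R_{i,j}\), outside an event of
probability \(O(m^{-1/2}\log m)\) there is a \(j\le m\) with
\(R_{i,j}\le-4\log_2m\). Necessarily \(j\ge4\log_2m\).

Condition on counts with these properties. A total in the interval requires a
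subset of the copies in the last \(j\) blocks whose total length is at least
\(x/2\) and within \(O(m2^{v-j})\) of \(x\). The last block \(u\) used by this subset
satisfies \(3m2^u\ge x/2\). By \eqref{eq:nu-upper}, each subset succeeds with
probability \(O(m2^{v-j}\cdot m2^{-v})\). There are \(2^{j+R_{i,j}}\) subsets, so
the conditional probability is \(O(m^{-2})\). This proves the claim.

Cover \([4^m,n/2]\) by \(O(2^m\ell)\) intervals \(I=[x,(1+2^{-m})x]\). Apply the
claim to \(I\) and to \(n-I\). By Lemma~\ref{lem:completion}, a given sample has
an invariant size in \(I\) with probability \(O(m^{-1/3})\). A common size in
this range thus has probability at most \(\ell\,(O(m^{-1/3}))^m\). This tends to
zero when \(m\ge4m_*(n)\).
\end{proof}

\begin{proof}[Failure when \(m\le cm_*(n)\)]
For \(0\le v_0<v\) put
\[
 A_i=\sum_{j=0}^{v-v_0}2^{-R_{i,j}-j/(2m)}\ge1,\qquad q^*(v_0)=\max_Jq_J(v_0).
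\]
In Lemma~\ref{lem:collisions} use
\(2^{-\max_ij_i}\le2^{-\max_ij_i/2}\prod_i2^{-j_i/(2m)}\). Conditional on the
counts \(y_{i,u}\) and on the copies in the first \(v_0\) blocks, this gives
\begin{equation}\label{eq:energy}
 \E\,q_I(v)\le8^m\max\{1,2^{-(v-v_0)/2}q^*(v_0)\}\prod_{i=1}^mA_i .
\end{equation}
For \(z\ge0\) we have \(\E e^{-z(y_{i,u}-1)}\le e^{z^2/2}\). Taking \(z=1/(2m)\)
shows that \(\exp(-z(R_{i,j}+j/(4m)))\) is a supermartingale in \(j\). So, with
probability at least \(1-e^{-a/(2m)}\), we have \(R_{i,j}+j/(4m)>-a\) for all
\(j\). Since \(\sum_{j\ge0}2^{-j/(4m)}\le7m\),
\begin{equation}\label{eq:A}
 \Pp(A_i>7m2^a)\le e^{-a/(2m)}\qquad(a>0).
\end{equation}

Put \(\Delta=\lfloor\sqrt\ell\rfloor\). Call an integer \(u\ge0\) \emph{regular} if
\(q^*(u)\le2^{\Delta/4}\) and each color has total length at most
\(2^{u+\Delta/4}\) in the first \(u\) blocks. Apply \eqref{eq:energy} with
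\(v_0=0\) and \(v=u\), then \eqref{eq:A} with \(a=\ell^{1/3}\), and Markov's
inequality. The probability that some \(u\le\ell\) is irregular is
\[
 \ll\ell\Bigl(me^{-\ell^{1/3}/(2m)}+2^m\bigl(56m2^{\ell^{1/3}}\bigr)^m2^{-\Delta/4}\Bigr)
 \ll e^{-\ell^{1/4}} .
\]

Condition on the first \(v_0\) blocks, suppose that \(v_0\) is regular, and put
\(v=v_0+\lceil\Delta/2\rceil\). The maximum in \eqref{eq:energy} then equals one.
We choose \(\kappa\ge2\) so that each color independently satisfies
\begin{equation}\label{eq:good}
 A_i\le\kappa,\qquad \sum_{v_0<u\le v}2^uy_{i,u}\le\kappa2^v
\end{equation}
with probability at least \(1/\kappa\). If \(\theta>\lambda_0\), a large constant
suffices, because a walk \(R\) with positive drift has
\(\sum_j2^{-R_j}<\infty\) almost surely. If \(\theta=\lambda_0\), take
\(\kappa=16m\). By \eqref{eq:A} with \(a=1\), the first condition has probability
at least \(1-e^{-1/(2m)}\ge1/(4m)\). The second fails with probability at most
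\(2/\kappa=1/(8m)\).

Suppose that \eqref{eq:good} holds for all colors. Each color then has total
length at most \((\kappa+1)2^v\) in the first \(v\) blocks. By
\eqref{eq:energy}, we have \(q_{[m]}(v)\le2(8\kappa)^m\) with conditional
probability at least \(1/2\). Let \(r\) be the least integer with
\(2^r\ge24(\kappa+1)\). Every color occurs in block \(v+r\le v_0+\Delta\) with
probability at least \(2^{-m}\). By Lemma~\ref{lem:head}, \(\cN_{v_0+\Delta}\)
therefore fails with probability at least \(\kappa^{-C'm}\), given the first
\(v_0\) blocks, where \(C'\) is absolute. In both cases this is at least
\(\ell^{-1/8}\) if \(c\) is small enough.

Apply this successively at \(v_0=0,\Delta,\ldots,(\Delta-1)\Delta\) to obtain
\[
 \Pp(\cN_\ell)\le(1-\ell^{-1/8})^\Delta+O(e^{-\ell^{1/4}})\ll e^{-\ell^{1/4}}.
\]
By Lemma~\ref{lem:completion}, \(\Pp(\cT)\ge e^{-O(m)}\ge\ell^{-O(1)}\). Equation
\eqref{eq:G} now gives \(G_{n,m}(\theta)\to0\).
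\end{proof}

\section{Further questions}

Does \eqref{eq:order} hold for three uniform permutations? Since
\(\theta_3=0.9617\ldots\), it would suffice to prove
Proposition~\ref{prop:upper} for \(m=3\) at \(\rho=\frac32\log2=1.0397\ldots\).
We expect this to be true, but the constant in \eqref{eq:chance} is far too
small to give it.

For large \(m\), Proposition~\ref{prop:window} shows that the exponent
\(D_m(\theta)\) ceases to be correct soon after the jump. Does
\(\log G_{n,m}(\theta)/\log n\) converge for every \(\theta\), and where does its
limit first differ from \(-D_m(\theta)\)? Within the range of \eqref{eq:order},
one may also ask for an asymptotic formula. The theorem of Green and Sawhney
\cite{gs} for one permutation suggests a factor periodic in \(\log_2n\).

Finally, is the transition in Theorem~C sharp, in the sense that \(c\) and \(C\)
can be taken arbitrarily close to each other?

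\end{document}
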